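# Cyclic Shifts and Asymptotic Equivalence for Stationary Quantum Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary quantum time series is a Gaussian state whose Toeplitz matrix of second moments is generated by an unknown spectral density. Nussbaum and Szkoła showed that the bosonic model is asymptotically no more informative than a classical regression with geometric observations, and obtained the converse for finite dimensional families. We prove that the two models are asymptotically equivalent, in Le Cam's sense, over a Sobolev ball of smoothness $\alpha$ if and only if $\alpha>1/2$. Both equivalence maps are explicit and involve no estimation. It follows that counting photons in the Fourier modes is asymptotically optimal for every decision problem with bounded loss. The proof rests on random cyclic shifts, and it also covers fermions and series with several modes per site. For classical Gaussian series we obtain the explicit equivalence maps asked for by Golubev, Nussbaum and Zhou.

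## 1 Introduction

Thermal light observed over $n$ time bins, and a stretch of $n$ sites in a chain of free fermions, are described by Gaussian states with a Toeplitz matrix of second moments. As in classical time series analysis, the matrix is generated by a spectral density, which is the object of inference. The quantum problem has a further difficulty. States belonging to different densities do not in general commute, so a measurement that suits one task may waste information needed for another.

We ask whether this difficulty disappears in long series when the density ranges over a nonparametric class. For classical Gaussian series, Golubev, Nussbaum and Zhou (2010) proved asymptotic equivalence with a model of independent observations over Sobolev balls of smoothness $\alpha>1/2$. Their proof is not constructive, and they left the problem of explicit equivalence maps open. Nussbaum and Szkoła (2025) took up the bosonic model. They proved that, for $\alpha>1/2$, a regression with independent geometric observations is asymptotically at least as informative as the quantum series. The converse requires a measurement that loses nothing. They obtained it only for trigonometric polynomials of fixed degree, and we know of no later result that removes this restriction. Related work treats error exponents for two hypotheses (Mosonyi 2009; Mosonyi and Maróti-Zareczky 2026), and Fisher information with the frequency modes taken to be independent (Ng et al. 2016).

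Here we prove the nonparametric equivalence, show that it fails for $\alpha\le1/2$, and give both maps explicitly. The obstacle is that the Fourier transform diagonalizes circulant matrices, and a Toeplitz matrix differs from a circulant one at the break point where the two ends of the series meet. We remove it with an idea from the analysis of cyclic shift tests by Walter, Wright and Nobel (2014). They observed that a cyclic shift changes the likelihood of a Markov chain only through a factor at the break point. A shift invariant statistic sees only the average of such factors over all positions, and this average tends to one. We prove a version of this principle for Gaussian laws and states, and use it twice: to hide the break point in time, and to hide added observations in frequency.

Section 2 describes the models and the maps, and states the principal result. Section 3 applies it to photon counting, the classical periodogram, and white noise approximations. The principal result is proved in Section 4, and the classical white noise maps are constructed in the Appendix.

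## 2 Asymptotic Equivalence by Cyclic Shifts

### 2.1 Gaussian States

We treat four models together. Each assigns a law or state $\rho(A)$ to a positive definite $N\times N$ matrix $A$.

- **Real.** The matrix $A$ is real, and $\rho(A)$ is the law $N(0,A)$.
- **Complex.** Here $\rho(A)$ is the circular complex normal law $N_{\mathbb C}(0,A)$, with $\mathbb E zz^*=A$.
- **Bosonic.** Here $\rho(A)=\int|z\rangle\langle z|\,N_{\mathbb C}(0,A)(dz)$, where $|z\rangle$ is the coherent vector with amplitude $z\in\mathbb C^N$. This is the Glauber–Sudarshan representation of the gauge invariant Gaussian state with symbol $2A+I$.
- **Fermionic.** We require $A<I$ and set $\rho(A)=\det(I-A)\,\Gamma(A(I-A)^{-1})$, where $\Gamma(X)=\bigoplus_kX^{\wedge k}$ acts on the exterior algebra of $\mathbb C^N$.

A *channel* is a Markov kernel or, in the quantum setting, a completely positive trace preserving map. We write $\|\cdot\|_1$ for the $L^1$ norm or the trace norm, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\|\cdot\|$ for the operator norm. Channels do not increase $\|\cdot\|_1$ distances.

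We use three standard facts. For bosons they follow from the integral above, and for fermions see Dierckx et al. (2008).

1. A unitary matrix $U$ (orthogonal in the real model) induces a channel taking $\rho(A)$ to $\rho(UAU^*)$.
2. We have $\rho(A\oplus B)=\rho(A)\otimes\rho(B)$. Discarding the last coordinates takes $\rho(A)$ to $\rho(A')$, where $A'$ is the corresponding leading block of $A$.
3. If $A$ is diagonal, the quantum state $\rho(A)$ is diagonal in the occupation number basis. The occupation numbers are independent with means $A_{jj}$. They are geometric on $\{0,1,\dots\}$ for bosons and Bernoulli for fermions.

Fix $M\ge3$. A matrix $A$ is *admissible* if $M^{-1}I\le A\le MI$. For fermions we also require $A\le(1-M^{-1})I$.

### 2.2 Statistical Framework

Let $d\ge1$ be the number of modes per site. A *spectral density* is a measurable function $f$ on $[-\pi,\pi]$ whose values are admissible $d\times d$ matrices. In the real model we take $d=1$ and $f$ even. Put
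$$
\gamma_k=\frac1{2\pi}\int_{-\pi}^{\pi}f(\omega)e^{-ik\omega}\,d\omega,\qquad T_n=T_n(f)=(\gamma_{s-t})_{s,t=0}^{n-1}.
$$
The matrix $T_n$ is admissible, because $x^*T_nx$ is the mean over $\omega$ of $\hat x^*f\hat x$, where $\hat x(\omega)=\sum_tx_te^{it\omega}$.

Divide $(-\pi,\pi]$ into cells $J_{1,n},\dots,J_{n,n}$ of length $2\pi/n$, closed on the right and numbered from left to right. Let $f_{j,n}$ be the average of $f$ over $J_{j,n}$, and let
$$
D_n=D_n(f)=f_{1,n}\oplus\cdots\oplus f_{n,n}.
$$
For a class $\Theta$ of spectral densities, the *time series experiment* and the *Whittle experiment* are
$$
\mathcal E_n=(\rho(T_n(f)):f\in\Theta),\qquad\mathcal W_n=(\rho(D_n(f)):f\in\Theta).
$$
When $d=1$, the experiment $\mathcal W_n$ is classical in all four models.

The Le Cam distance $\Delta(\mathcal E_n,\mathcal W_n)$ is the infimum of those $\epsilon$ for which each experiment can be mapped to within $\epsilon$ of the other, in $\|\cdot\|_1$ and uniformly in $f$, by a channel not depending on $f$. For losses in $[0,1]$, any risk function attainable in one experiment is then attainable in the other up to $\epsilon$. We measure smoothness by
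$$
\tau(x)=\sup_{f\in\Theta}\sum_{|k|>x}|k|\,\|\gamma_k\|_2^2 .
$$

### 2.3 Equivalence Maps

Let $S$ be the cyclic shift $S(x_0,\dots,x_{n-1})=(x_1,\dots,x_{n-1},x_0)$. Let $\omega_j$ be the unique multiple of $2\pi/n$ in $J_{j,n}$, and define the unitary Fourier transform
$$
(F_nx)_j=n^{-1/2}\sum_{t=0}^{n-1}e^{it\omega_j}x_t .
$$
In the real model replace $e^{it\omega_j}$ by $\cos t\omega_j+\sin t\omega_j$, which makes $F_n$ orthogonal.

**The map $\Lambda_n$ from the time series to the Whittle experiment**

1. Apply $S^k$, where $k$ is uniform on $\{0,\dots,n-1\}$.
2. Apply $F_n$.

**The map $\Psi_{n,r}$ from the Whittle experiment to the time series**

1. Insert a new site in the state $\rho(I_d/2)$ at a uniformly random position among the existing sites, keeping their order. Do this $r$ times.
2. Apply $F_{n+r}^*$.
3. Discard the last $r$ sites.

The random choices are not recorded.

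### 2.4 Principal Result

**Theorem 1.** *Consider any of the four models, and put $\theta=1/(16M^2)$.*

*(a) Suppose that $\tau(x)\to0$ as $x\to\infty$, and let $\eta_n=\tau(n^{1/4})+n^{-1/2}$. For all $n\ge2$, $r\ge1$ and $f\in\Theta$,*
$$
\|\Lambda_n\rho(T_n)-\rho(D_n)\|_1\le c\,\eta_n^\theta,\tag{2.1}
$$
$$
\|\Psi_{n,r}\rho(D_n)-\rho(T_n)\|_1\le c\,\bigl(r\eta_n^\theta+\tau(r)^\theta\bigr),\tag{2.2}
$$
*where $c$ depends only on $d$, $M$ and $\tau(0)$. In particular $\Delta(\mathcal E_n,\mathcal W_n)\to0$.*

*(b) Given positive weights $w_k$, let $\Theta$ consist of all spectral densities with $\sum_{k\ne0}w_{|k|}\|\gamma_k\|_2^2\le M$. Then $\Delta(\mathcal E_n,\mathcal W_n)\to0$ if and only if $w_k/k\to\infty$. For the Sobolev weights $w_k=k^{2\alpha}$, equivalence holds if and only if $\alpha>1/2$.*

On a Sobolev ball with $\alpha>1/2$ we have $\tau(x)\le Mx^{1-2\alpha}$. The choice $r=\lceil\log n\rceil$ therefore works for every such ball, and the maps then depend on neither $\alpha$ nor $M$. Taking $r$ to be a small power of $n$ shows that $\Delta$ decays polynomially.

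The quantum spectral density of Nussbaum and Szkoła is $a=2f+1$, with $d=1$. By Sobolev embedding, their nonparametric classes satisfy (a) after $M$ is enlarged, and $\mathcal W_n$ is their geometric regression. Thus (2.1) is the missing converse, while (2.2) gives an explicit channel for their Theorem 1.1. In the real model, up to a factor $2\pi$ in the definition of $f$, the two bounds give explicit maps for Theorem 1.1 of Golubev et al. (2010).

### 2.5 Illustration of the Break Point

Consider the real model with $f(\omega)=\frac12+2b\cos\omega$ for a small $b\neq0$. The first and last observations are independent when $n\ge3$, whereas in the circulant approximation their covariance is close to $b$. This pair alone keeps the two laws apart for every $n$. After a random cyclic shift, the exceptional pair is one of $n$ neighboring pairs, and its position is unknown. The bound (2.1) says that no statistic can then detect it.

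## 3 Application to Spectral Inference

Throughout this section $d=1$ and $\tau(x)\to0$. A measurement or statistic is *asymptotically sufficient* if some channel, not depending on $f$, rebuilds $\rho(T_n)$ from its outcome with an error that tends to zero uniformly over $\Theta$.

### 3.1 Counting Particles in the Fourier Modes

Nussbaum and Szkoła announce a quantum analog of the periodogram for a later version of their paper. Theorem 1 shows that the most direct candidate loses no information.

**Corollary 1.** *In the bosonic or fermionic model, apply $F_n$ and count the particles in each mode. The joint law of the $n$ counts is within $c\eta_n^\theta$ of that of independent geometric, respectively Bernoulli, variables with means $f_{j,n}$. The counts are asymptotically sufficient.*

*Proof.* The matrix $F_nSF_n^*$ is diagonal, so a cyclic shift multiplies each Fourier mode by a phase and leaves the law of the counts unchanged. The first claim now follows from (2.1). For the second, prepare the basis state with the observed counts, apply $\Psi_{n,r}$, and use (2.2). ∎

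### 3.2 The Classical Periodogram

Choudhuri, Ghosal and Roy (2004) proved that the law of a Gaussian series and Whittle's approximation to it are contiguous. Golubev et al. (2010) showed that they do not merge in total variation. For the periodogram they do.

**Corollary 2.** *In the real model let $P_j=n^{-1}|\sum_te^{it\omega_j}x_t|^2$. The joint law of all ordinates $P_j$ with $0<\omega_j<\pi$ is within $c\eta_n^\theta$ of that of independent exponential variables with means $f_{j,n}$. The full periodogram is asymptotically sufficient.*

*Proof.* We use the notation and results of Section 4. The periodogram is invariant under cyclic shifts. By (4.6), its law is within $c\eta_n^\theta$ of its law under $N(0,C_n)$, where the stated ordinates are independent exponentials with means $\varphi_n(\omega_j)$. Exponentials are squared moduli of complex normals, so (4.3) and Corollary 4 allow us to change the means to $f_{j,n}$.

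The density of $N(0,C_n)$ depends on the data only through the periodogram. Attaching uniform phases, with random signs at $0$ and $\pi$, therefore restores $N(0,C_n)$. Now apply $F_n$ and $\Psi_{n,r}$. ∎

### 3.3 White Noise

We use the following result of Grama and Nussbaum (1998). Consider independent observations from a one-parameter exponential family with canonical parameters $\vartheta(j/n)$. Let $\vartheta$ range over a Hölder ball on $[0,1]$ of exponent greater than $1/2$, with values in a compact interval interior to the natural parameter space. Then the experiment is asymptotically equivalent to observing $dY=V(\vartheta(t))\,dt+n^{-1/2}dW$, where $V'$ is the square root of the Fisher information.

**Corollary 3.** *Let $\Theta$ lie in a periodic Hölder ball of exponent $\beta\in(1/2,1]$. The bosonic and fermionic series are asymptotically equivalent to observing, respectively,*
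$$
dY=\operatorname{arccosh}(1+2f)\,d\omega+\sqrt{2\pi/n}\,dW,\qquad dY=2\arcsin\sqrt f\,d\omega+\sqrt{2\pi/n}\,dW .
$$

*Proof.* The class lies in a Sobolev ball with $\alpha>1/2$, so Theorem 1 applies. By Corollary 4 below, $f_{j,n}$ may be replaced by the value of $f$ at the right endpoint of $J_{j,n}$, since the squared differences sum to $O(n^{1-2\beta})$. The Fisher information for the mean $f$ is $1/(f(1+f))$ in the geometric family and $1/(f(1-f))$ in the Bernoulli family. Apply the result just quoted, and rescale $[0,1]$ to $[-\pi,\pi]$. ∎

In the real model the passage to white noise can also be made explicit.

**Theorem 2.** *In the real model, let $\Theta$ lie in a Sobolev ball with $\alpha>1/2$, and suppose that*
$$
\int_{-\pi}^{\pi-h}|f(\omega+h)-f(\omega)|^4\,d\omega\le Mh^{4\alpha}\qquad(0<h<2\pi,\ f\in\Theta).\tag{3.1}
$$
*The maps in the Appendix carry $\mathcal W_n$ to the experiment $dZ=\log f\,d\omega+2\sqrt{\pi/n}\,dW$ and back, with errors tending to zero uniformly over $\Theta$.*

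Condition (3.1) follows from the $B^\alpha_{6,6}$ bound in Theorem 1.2 of Golubev et al. (2010), after decreasing $\alpha$ and enlarging $M$ if necessary. Theorems 1 and 2 thus give explicit maps for both of their equivalences.

## 4 Proof of Theorem 1

Assume that $\tau(x)\to0$. As the $\gamma_k$ are bounded, $\tau(0)$ is finite. The letter $c$ denotes constants depending only on $d$, $M$ and $\tau(0)$. Define
$$
\varepsilon_n^2=\sup_{f\in\Theta}\sum_k\min(k^2/n,\,n)\,\|\gamma_k\|_2^2 .
$$
Since $\min(k^2/n,n)\le|k|$, we have $\varepsilon_n^2\le\tau(0)$. Splitting the sum at $|k|=n^{1/4}$ gives
$$
\varepsilon_m^2\le c\,\eta_n\qquad(m\ge n).\tag{4.1}
$$

Let $C_n=n^{-1}\sum_{k=0}^{n-1}S^kT_nS^{-k}$, the circulant approximation of Chan (1988). It is admissible and commutes with $S$. Its block at lag $h=s-t\ge0$ is $(1-h/n)\gamma_h+(h/n)\gamma_{h-n}$. Summing these blocks against $e^{ih\omega_j}$ gives
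$$
F_nC_nF_n^*=\bigoplus_{j=1}^n\varphi_n(\omega_j),\qquad\varphi_n(\omega)=\sum_{|k|<n}\Bigl(1-\frac{|k|}n\Bigr)\gamma_ke^{ik\omega}.\tag{4.2}
$$
This also holds in the real model. There $\varphi_n$ is even, so the cosine and sine vectors at a given frequency have the same eigenvalue.

**Lemma 1.** *Let $J_1,J_2,\dots$ be disjoint subintervals of $[-\pi,\pi]$ with lengths in $[\pi/n,2\pi/n]$, and let $x_i$ lie in the closure of $J_i$. If $f_{J}$ denotes the average of $f$ over $J$, then $\sum_i\|f_{J_i}-\varphi_n(x_i)\|_2^2\le c\varepsilon_n^2$.*

*Proof.* Write $f-\varphi_n(x_i)=(f-\varphi_n)+(\varphi_n-\varphi_n(x_i))$ and average over $J_i$. By the Cauchy–Schwarz inequality and Parseval's identity, the squared norms of the first averages sum to at most
$$
\frac n\pi\int\|f-\varphi_n\|_2^2\le2\varepsilon_n^2 .
$$
Those of the second sum to at most $(2\pi/n)\int\|\varphi_n'\|_2^2\le4\pi^2\varepsilon_n^2$. ∎

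Taking $x_j=\omega_j$ gives
$$
\|F_nC_nF_n^*-D_n\|_2^2\le c\varepsilon_n^2.\tag{4.3}
$$
Next, the point $-\pi+2\pi(j-1)/m$ lies in the closures of $J_{j,m+1}$, $J_{j,m}$ and $J_{j-1,m}$, whenever these cells are defined. Applying the lemma to both grids gives, for $1\le p\le m+1$,
$$
\sum_{j<p}\|f_{j,m}-f_{j,m+1}\|_2^2+\sum_{j>p}\|f_{j-1,m}-f_{j,m+1}\|_2^2\le c\varepsilon_m^2.\tag{4.4}
$$

We now show that $E_n=T_n-C_n$ is concentrated at the break point. Similar estimates appear in Sections 2 and 3 of Golubev et al. (2010), and step 3 of $\Psi_{n,r}$ is their device of embedding the series in a longer circulant one.

**Lemma 2.** *For $0\le\ell<n$, let $E_n^{[\ell]}$ be obtained from $E_n$ by setting to zero the blocks with $|s-t|\ge n-\ell$. Then $\|E_n^{[\ell]}\|_2^2\le2\varepsilon_n^2+2\tau(\ell)$. In particular $\|E_n\|_2^2\le4\tau(0)$.*

*Proof.* There are $n-h$ blocks at lag $h\geq0$, each equal to $(h/n)(\gamma_h-\gamma_{h-n})$. The blocks at lag $-h$ are their adjoints, and $\gamma_{-k}=\gamma_k^*$. Putting $k=n-h$ in the second sum below, we find
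$$
\|E_n^{[\ell]}\|_2^2\le4\sum_{h=1}^{n-1}\frac{h^2}n\|\gamma_h\|_2^2+4\sum_{k>\ell}k\|\gamma_k\|_2^2\le2\varepsilon_n^2+2\tau(\ell).\qquad∎
$$

The next lemma says that two randomly placed break points hardly interact. For a matrix $X$ write $X_{(k)}=S^kXS^{-k}$.

**Lemma 3.** *With $E=E_n$ and $C=C_n$, we have $n^{-1}\sum_{k=0}^{n-1}\|EC^{-1}E_{(k)}\|_1\le c\eta_n^{1/2}$.*

*Proof.* Let $\ell=\lfloor n^{1/4}\rfloor$, $E''=E_n^{[\ell]}$ and $E'=E-E''$. Both parts have Hilbert–Schmidt norm at most $\|E\|_2$. Let $\Pi$ be the projection onto the $q\le2\ell$ sites $t$ with $t<\ell$ or $t\ge n-\ell$. Then $E'=\Pi E'\Pi$, and
$$
EC^{-1}E_{(k)}=E''C^{-1}E_{(k)}+E'C^{-1}E''_{(k)}+E'\,(\Pi C^{-1}\Pi_{(k)})\,E'_{(k)} .
$$
Therefore
$$
\|EC^{-1}E_{(k)}\|_1\le2M\|E\|_2\|E''\|_2+\|E\|_2^2\,\|\Pi C^{-1}\Pi_{(k)}\|_2 .
$$
The first term is at most $c\eta_n^{1/2}$ by Lemma 2 and (4.1). For the second, note that $n^{-1}\sum_k\Pi_{(k)}=(q/n)I$. Hence
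$$
\frac1n\sum_k\|\Pi C^{-1}\Pi_{(k)}\|_2^2=\frac qn\|\Pi C^{-1}\|_2^2\le\frac{4\ell^2dM^2}n\le c\,n^{-1/2}.
$$
The Cauchy–Schwarz inequality completes the proof. ∎

The following averaging principle takes the place of the ergodic theorem in the argument of Walter et al. (2014). Its proof uses the truncated second moment method familiar from minimax testing (Ingster and Suslina 2003) and a quantum $\chi^2$ bound (Temme et al. 2010).

**Theorem 3.** *Let $C,A_1,\dots,A_m$ be admissible matrices of the same size, with $\|A_p-C\|_2\le R$ for all $p$. Put*
$$
\delta=\frac1{m^2}\sum_{p,q=1}^m\|(A_p-C)C^{-1}(A_q-C)\|_1 .
$$
*In each of the four models,*
$$
\Bigl\|\frac1m\sum_{p=1}^m\rho(A_p)-\rho(C)\Bigr\|_1\le c_0\,\delta^{2\theta},
$$
*where $c_0$ depends only on $M$ and $R$.*

*Proof.* Constants in this proof depend only on $M$ and $R$. If $\delta=0$, the terms with $p=q$ show that every $A_p$ equals $C$. If $\delta\ge1$ the bound is trivial. So assume that $0<\delta<1$.

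*Real and complex models.* Let $\nu=1/2$ in the real model and $\nu=1$ in the complex model. Let $L_p$ be the density of $\rho(A_p)$ with respect to $\rho(C)$, and take expectations under $\rho(C)$. The matrix $K_p=C^{-1/2}(A_p-C)C^{-1/2}$ has eigenvalues $\kappa_i\in[M^{-2}-1,M^2-1]$, and $\sum_i\kappa_i^2\le M^2R^2$. With $s=1/(2M^2)$, a Gaussian integral gives
$$
\mathbb EL_p^{1+s}=\prod_i\bigl[(1-s\kappa_i)(1+\kappa_i)^s\bigr]^{-\nu}\le\exp\Bigl(c\sum_i\kappa_i^2\Bigr)\le c .
$$
The first inequality holds because $s\kappa_i\le1/2$ and the terms linear in $\kappa_i$ cancel in the logarithm. Consequently $\mathbb E(L_p-B)_+\le cB^{-s}$ for every $B\ge1$.

Put $x_{pq}=\|K_pK_q\|_1$. The average of these numbers is at most $M\delta$. Suppose that $x_{pq}\le1/2$. For $0\le t\le1$ the Hermitian matrix
$$
(I+tK_p)^{-1}+(I+tK_q)^{-1}-I=(I+tK_p)^{-1}(I-t^2K_pK_q)(I+tK_q)^{-1}
$$
is nonsingular, and at $t=0$ it equals $I$. It is therefore positive definite at $t=1$. A second Gaussian integral gives
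$$
\mathbb EL_pL_q=\det(I-K_pK_q)^{-\nu}\le(1-x_{pq})^{-1}\le1+2x_{pq},
$$
since the moduli of the eigenvalues of $K_pK_q$ sum to at most $x_{pq}$.

Let $\tilde L_p=\min(L_p,B)$. We always have $\mathbb E\tilde L_p\tilde L_q\le B$. Hence, whatever the value of $x_{pq}$,
$$
\mathbb E\tilde L_p\tilde L_q\le1+2Bx_{pq}.
$$
The average $\tilde L=m^{-1}\sum_p\tilde L_p$ thus satisfies $\mathbb E\tilde L^2\le1+2BM\delta$ and $\mathbb E\tilde L\ge1-cB^{-s}$. It follows that
$$
\mathbb E\Bigl|\frac1m\sum_pL_p-1\Bigr|\le cB^{-s}+\bigl(2BM\delta+2cB^{-s}\bigr)^{1/2}.
$$
The choice $B=\delta^{-1/2}$ gives the bound $c\delta^{s/4}=c\delta^{2\theta}$.

*Bosonic model.* The channel $z\mapsto|z\rangle\langle z|$ takes $N_{\mathbb C}(0,A)$ to $\rho(A)$ for every $A$. The claim follows from the complex model.

*Fermionic model.* Let $\sigma=\rho(C)$ and $\bar\rho=m^{-1}\sum_p\rho(A_p)$. Hölder's inequality gives
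$$
\|\bar\rho-\sigma\|_1^2\le\|\sigma^{1/2}\|_2^2\,\|\sigma^{-1/2}(\bar\rho-\sigma)\|_2^2=\operatorname{tr}(\bar\rho\,\sigma^{-1}\bar\rho)-1.\tag{4.5}
$$
The map $\Gamma$ is multiplicative, and $\operatorname{tr}\Gamma(X)=\det(I+X)$. Hence
$$
\operatorname{tr}\bigl(\rho(A_p)\sigma^{-1}\rho(A_q)\bigr)=\frac{\det\bigl((I-A_p)(I-A_q)+A_p(C^{-1}-I)A_q\bigr)}{\det(I-C)}=\det(I+X_{pq}),
$$
where $X_{pq}=(I-C)^{-1}(A_p-C)C^{-1}(A_q-C)$. Since $\|X_{pq}\|_1\le M^2R^2$,
$$
|\det(I+X_{pq})-1|\le e^{\|X_{pq}\|_1}-1\le c\|X_{pq}\|_1 .
$$
Averaging over $p$ and $q$ shows that the right side of (4.5) is at most $c\delta$. ∎

**Corollary 4.** *For admissible $A$ and $C$ we have $\|\rho(A)-\rho(C)\|_1\le c\|A-C\|_2^{4\theta}$.*

*Proof.* If $\|A-C\|_2\le1$, apply Theorem 3 with $m=R=1$. Otherwise the bound is trivial. ∎

The second use of averaging is to hide an inserted site. This is a variant, for non-identical factors, of the convex split lemma of Anshu et al. (2017) and of the shuffling argument of Axelrod et al. (2024).

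**Lemma 4.** *For $m\ge n$, one random insertion takes $\rho(D_m)$ to within $c\eta_n^\theta$ of $\rho(D_{m+1})$. Discarding the last site takes $\rho(D_{m+1})$ to within $c\eta_n^\theta$ of $\rho(D_m)$.*

*Proof.* The insertion produces $(m+1)^{-1}\sum_p\rho(B_p)$, where $B_p$ is $D_m$ with the block $I_d/2$ inserted in position $p$. Let $A_p$ be $D_{m+1}$ with its $p$th block replaced by $I_d/2$. By (4.4), (4.1) and Corollary 4, we have $\|\rho(B_p)-\rho(A_p)\|_1\le c\eta_n^\theta$.

Now apply Theorem 3 to the $A_p$, with $C=D_{m+1}$ and $R=M\sqrt d$. The matrix $A_p-C$ is supported on the $p$th block, and $C$ is block diagonal. Only the terms with $p=q$ contribute to $\delta$, so $\delta\le c/m\le c\eta_n$. This proves the first claim. The second follows from Corollary 4 and (4.4) with $p=m+1$. ∎

**Proof of Theorem 1.** (a) Apply Theorem 3 to $C=C_n$ and the $n$ matrices $S^kT_nS^{-k}=C_n+(E_n)_{(k)}$. By Lemma 2 we may take $R=2\tau(0)^{1/2}$. By unitary invariance of the trace norm, $\delta$ is the average bounded in Lemma 3. Hence
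$$
\Bigl\|\frac1n\sum_{k=0}^{n-1}\rho(S^kT_nS^{-k})-\rho(C_n)\Bigr\|_1\le c\eta_n^\theta.\tag{4.6}
$$
Applying $F_n$, and then (4.3) and Corollary 4, gives (2.1).

For (2.2), Lemma 4 shows that the $r$ insertions take $\rho(D_n)$ to within $cr\eta_n^\theta$ of $\rho(D_{n+r})$. By (4.3) and Corollary 4, applying $F_{n+r}^*$ to the latter gives a state within $c\eta_n^\theta$ of $\rho(C_{n+r})$. The first $n$ sites of $C_{n+r}$ form a matrix that differs from $T_n$ by the leading block of $E_{n+r}$. This block involves only lags smaller than $n$. By Lemma 2 with $\ell=r$, its squared norm is at most $c\eta_n+2\tau(r)$. Corollary 4 now yields (2.2). Finally, let $r\to\infty$ so slowly that $r\eta_n^\theta\to0$.

(b) If $w_k/k\to\infty$, then $\tau(x)\le M\sup_{k>x}k/w_k\to0$, and part (a) applies.

Otherwise $w_k/k$ is bounded along a sequence of integers $k\to\infty$. For these $k$ put $n=\lfloor3k/4\rfloor$, and let
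$$
f^0=\tfrac12I_d,\qquad f^1=\bigl(\tfrac12+bn^{-1/2}\cos k\omega\bigr)I_d .
$$
For a small fixed $b>0$ and large $k$, both densities lie in $\Theta$. As $k\ge n$, we have $T_n(f^0)=T_n(f^1)$.

The average of $\cos k\omega$ over a cell with midpoint $y_j$ is $\cos(ky_j)\sin(k\pi/n)/(k\pi/n)$. Since $2k/n\to8/3$, the integer $n$ does not divide $2k$ for large $k$, and so $\sum_j\cos^2(ky_j)=n/2$. Thus the entries of the diagonal matrix $D_n(f^1)-D_n(f^0)$ tend uniformly to zero, while their sum of squares has a positive limit.

In all four models $\rho(D_n(f^0))$ and $\rho(D_n(f^1))$ are product laws. Their one-dimensional factors come from a smooth family with positive Fisher information at $1/2$. Hence factors with parameters $1/2$ and $1/2+u$ have Hellinger affinity at most $1-c'u^2$ for small $u$, where $c'>0$. The affinity of the products stays away from one, so their distance is at least some $c''>0$. A channel applied to the time series has the same output under $f^0$ and $f^1$, and must miss one of the two targets by at least $c''/2$. ∎

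## 5 Discussion

Above smoothness $1/2$, a stationary quantum series with one mode per site is asymptotically a classical experiment, and one fixed measurement serves for all decision problems with bounded loss. With several modes per site the frequencies still decouple, although the states at a given frequency need not commute.

We have not tried to optimize the exponent $\theta$. The proof uses gauge invariance and a positive lower bound on the density, so squeezed states and densities with zeros are not covered. In the quantum models the last step, from independent counts to white noise, relies on the nonconstructive theorem of Grama and Nussbaum.

## Appendix: Proof of Theorem 2

The construction adapts the multiresolution quantile coupling of Brown et al. (2004). Carter (2007) treats a related problem for variances, and the interpolation in step 3 follows Brown and Low (1996). Constants may now depend on $\alpha$. We write KL for Kullback–Leibler divergence and use Pinsker's inequality without comment.

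Let $G_a,G_a'$ be independent standard Gamma variables of shape $a$. Let $\psi_a$ be the increasing function that transforms $\log(G_a/G_a')$ into a standard normal variable.

Let $2^{i_0}$ and $2^{i_1}$ be the largest powers of two not exceeding $\log n$ and $\sqrt n\log n$, respectively. Let $m$ be the largest multiple of $2^{i_0}$ not exceeding $n$. Cut $\{1,\dots,m\}$ into consecutive *root blocks*: as many as possible of size $2^{i_1}$, followed by at most one of each smaller size $2^i\ge2^{i_0}$. Halving the root blocks repeatedly gives a family of blocks $v$.

**The map from observations $z_1,\dots,z_n$ in $\mathcal W_n$ to white noise**

1. Discard $z_j$ for $j>m$, and put $Y_v=\frac12\sum_{j\in v}z_j^2$.
2. Define $y\in\mathbb R^m$ as follows. Its mean over a root block $v$ with $2a$ elements is $\log(Y_v/a)$. If a block has halves $v',v''$ with $2a$ elements each, the mean over $v'$ minus the mean over $v''$ is $\sqrt{2/a}\,\psi_a(\log(Y_{v'}/Y_{v''}))$.
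3. Form a path with increment $2\pi y_j/m$ over $J_{j,m}$, interpolating by independent Brownian bridges with variance parameter $4\pi/m$. Multiply the path by $\sqrt{m/n}$.

Step 2 is a bijection between $(z_j^2)_{j\le m}$ and $y$. The reverse map reads $y$ from the increments of the path, inverts step 2, attaches random signs, and makes $n-m$ random insertions.

**Lemma 5.** *Let $a\ge1/2$, $|t|\le2\log M$, $Y'=e^{t/2}G_a$ and $Y''=e^{-t/2}G_a'$. Put $\mu=t\sqrt{a/2}$. The divergence of the law of $(Y'+Y'',\psi_a(\log(Y'/Y'')))$ from the product of the law of $G_{2a}$ and $N(\mu,1)$ is at most $c(t^2+at^4)$.*

*Proof.* By symmetry take $t\ge0$. The variable $U=\log(G_a/G_a')$ has density $p(u)\propto\cosh(u/2)^{-2a}$ and is independent of $G_a+G_a'$. Its variance is twice the trigamma function at $a$, so $\mathbb EU^2\le6/a$. We have
$$
Y'+Y''=(G_a+G_a')V,\qquad V=\cosh(t/2)+\tanh(U/2)\sinh(t/2).
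$$
Given $U$, the first coordinate contributes divergence $2a(V-1-\log V)\le ca(V-1)^2$. As $\mathbb E\tanh^2(U/2)=1/(2a+1)$, the expectation of this bound is at most $c(t^2+at^4)$.

The second coordinate is $\psi_a(U+t)$. The second derivative of $-\log p$ is at most $a/2$, and $U$ is symmetric, so $\mathrm{KL}(U+t\,\|\,U)\le\mu^2/2$. The second coordinate therefore contributes
$$
\mathrm{KL}(U+t\,\|\,U)-\mu\,\mathbb E\psi_a(U+t)+\mu^2/2\le\mu^2-\mu\,\mathbb E\psi_a(U+t).\tag{A.1}
$$

We bound $\psi_a$ from below in the manner of Wallace (1959). Let $b=a-1/2$ and $h(u)=\operatorname{sign}(u)(4b\log\cosh(u/2))^{1/2}$. For $b>0$, the ratio of the density of $h(U)$ to the standard normal density, at the point $h(u)$, is proportional to $(\log(1+x)/x)^{1/2}$ with $x=\sinh^2(u/2)$. This ratio decreases in $|u|$. Hence $|h(U)|$ is stochastically smaller than $|\psi_a(U)|$, and $\psi_a\ge h$ on $[0,\infty)$. The last inequality is trivial when $b=0$.

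Since $2\log\cosh x\ge x^2-x^4/6$, we obtain $\psi_a(u)\ge\sqrt{b/2}\,(u-u^3/24)$ for $u\ge0$. Both sides are odd, and $p(u-t)\ge p(u+t)$ for $u\ge0$. It follows that
$$
\mathbb E\psi_a(U+t)\ge\sqrt{b/2}\,\Bigl(t-\frac{t^3+3t\,\mathbb EU^2}{24}\Bigr)\ge\mu\,(1-2/a-t^2).
$$
Thus (A.1) is at most $t^2+at^4/2$. ∎

**Proof of Theorem 2.** By Lemma 4, passing between $\mathcal W_n$ and $\mathcal W_m$ in either direction costs at most $c\eta_m^\theta\log n\to0$.

Let $g=\log f$, and let $g_j$ and $g_v$ be its averages over $J_{j,m}$ and over the union of the cells in $v$. The logarithm is Lipschitz on $[M^{-1},M]$, so (3.1) gives
$$
\int_{-\pi}^{\pi-h}|g(\omega+h)-g(\omega)|^q\,d\omega\le ch^{q\alpha}\qquad(q=2,4).\tag{A.2}
$$
If $\bar g$ is the step function with values $g_j$, integrating (A.2) over $0<h<2\pi/m$ gives $\int(g-\bar g)^2\le cn^{-2\alpha}$. As $f_{j,m}-e^{g_j}$ is the cell average of $e^g-e^{\bar g}$, we get $\sum_j(f_{j,m}-e^{g_j})^2\le cn^{1-2\alpha}$. By Corollary 4 we may assume that $z_j$ has variance $e^{g_j}$.

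Now merge sibling blocks one size at a time. After each round, replace the resulting law by the product law of Lemma 5, with the sum for block $v$ scaled by $e^{g_v}$. Later rounds do not increase distances, so the errors add. In the round where the halves have $2a$ elements, put $h=4\pi a/m$ and $t_v=g_{v'}-g_{v''}$. Jensen's inequality and (A.2) give $\sum_v|t_v|^q\le ch^{q\alpha-1}$ for $q=2,4$. The error of this round is therefore at most
$$
c\,(h^{\alpha-1/2}+n^{1/2}h^{2\alpha}).
$$
These bounds grow geometrically from round to round, and in the last round $h\le cn^{-1/2}\log n$. Their sum tends to zero because $\alpha>1/2$.

For the root blocks, Stirling's formula gives
$$
\mathrm{KL}\bigl(N(0,1/a)\,\|\,\log(G_a/a)\bigr)=\log\Gamma(a)-a\log a+ae^{1/(2a)}-\tfrac12\log(2\pi e/a)\le c/a,
$$
where $\Gamma$ now denotes the gamma function. The sum over the root blocks is at most $c(n4^{-i_1}+2^{-i_0})\to0$.

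Up to a vanishing error, then, the root means and sibling differences of $y$ are independent with laws $N(g_v,1/a)$ and $N(t_v,2/a)$. This is equivalent to the $y_j$ being independent $N(g_j,2)$. Under that law, step 3 produces the white noise model with drift $\sqrt{m/n}\,\bar g$. Its divergence from the target is
$$
\frac n{8\pi}\int\bigl(\sqrt{m/n}\,\bar g-g\bigr)^2\le c\,\bigl(n^{1-2\alpha}+n^{-1}\log^2n\bigr)\to0 .
$$
The reverse map undoes steps 3 and 2 exactly, and the signs of the $z_j$ are independent fair signs. The same bounds therefore apply to it. ∎

## References

Anshu, A., Devabathini, V. K. and Jain, R. (2017). Quantum communication using coherent rejection sampling. *Phys. Rev. Lett.* 119, 120506.

Axelrod, B., Garg, S., Han, Y., Sharan, V. and Valiant, G. (2024). On the statistical complexity of sample amplification. *Ann. Statist.* 52. arXiv:2201.04315.

Brown, L. D., Carter, A. V., Low, M. G. and Zhang, C.-H. (2004). Equivalence theory for density estimation, Poisson processes and Gaussian white noise with drift. *Ann. Statist.* 32, 2074–2097.

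Brown, L. D. and Low, M. G. (1996). Asymptotic equivalence of nonparametric regression and white noise. *Ann. Statist.* 24, 2384–2398.

Carter, A. V. (2007). Asymptotic approximation of nonparametric regression experiments with unknown variances. *Ann. Statist.* 35. arXiv:0710.3647.

Chan, T. F. (1988). An optimal circulant preconditioner for Toeplitz systems. *SIAM J. Sci. Statist. Comput.* 9, 766–771.

Choudhuri, N., Ghosal, S. and Roy, A. (2004). Contiguity of the Whittle measure for a Gaussian time series. *Biometrika* 91, 211–218.

Dierckx, B., Fannes, M. and Pogorzelska, M. (2008). Fermionic quasifree states and maps in information theory. *J. Math. Phys.* 49, 032109.

Golubev, G. K., Nussbaum, M. and Zhou, H. H. (2010). Asymptotic equivalence of spectral density estimation and Gaussian white noise. *Ann. Statist.* 38, 181–214.

Grama, I. and Nussbaum, M. (1998). Asymptotic equivalence for nonparametric generalized linear models. *Probab. Theory Related Fields* 111, 167–214.

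Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer.

Mosonyi, M. (2009). Hypothesis testing for Gaussian states on bosonic lattices. *J. Math. Phys.* 50. arXiv:0808.1450.

Mosonyi, M. and Maróti-Zareczky, G. (2026). Rényi divergences and binary state discrimination error exponents for fermionic quasi-free states. arXiv:2605.31379.

Ng, S., Ang, S. Z., Wheatley, T. A., Yonezawa, H., Furusawa, A., Huntington, E. H. and Tsang, M. (2016). Spectrum analysis with quantum dynamical systems. *Phys. Rev. A* 93, 042121.

Nussbaum, M. and Szkoła, A. (2025). Asymptotic inference in a stationary quantum time series. arXiv:2512.01026.

Temme, K., Kastoryano, M. J., Ruskai, M. B., Wolf, M. M. and Verstraete, F. (2010). The $\chi^2$-divergence and mixing times of quantum Markov processes. *J. Math. Phys.* 51, 122201.

Wallace, D. L. (1959). Bounds on normal approximations to Student's and the chi-square distributions. *Ann. Math. Statist.* 30, 1121–1130.

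Walter, V., Wright, F. A. and Nobel, A. B. (2014). Consistent testing for recurrent genomic aberrations. arXiv:1403.1876.
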